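\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage{amssymb,url}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\wideg}{\operatorname{wideg}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\mfont}{\mathrm{M}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{theoA}{Theorem A}

\begin{document}

\title{A short proof of Berger's theorem on substitution maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berger determined the eigenspaces of a substitution of finite height acting on the fraction field of the Robba ring. We deduce his theorem from one inequality on a finite dimensional space of polynomials, using only Weierstrass preparation and the equivalence of norms in finite dimension.\medskip

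\noindent\textsc{R\'esum\'e.}
Berger a d\'etermin\'e les espaces propres d'une substitution de hauteur finie agissant sur le corps des fractions de l'anneau de Robba. Nous d\'eduisons son th\'eor\`eme d'une in\'egalit\'e sur un espace de polyn\^omes de dimension finie, en n'utilisant que la pr\'eparation de Weierstrass et l'\'equivalence des normes en dimension finie.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction and notation}

Let $K$ be a field that is complete for a nontrivial nonarchimedean norm $|\cdot|$, with valuation ring $\OO_K$. This includes the $p$-adic fields considered in \cite{Ber}. We write $\calR^+$ for the ring of analytic functions on the open unit disk over $K$, and $\calR$ for the Robba ring, whose elements are the Laurent series that converge on some annulus $r \leq |X| < 1$.

Throughout, $s(X) = \sum_{i \geq 1} s_i X^i \in \OO_K \dcroc{X}$ is a series of finite height. This means that some $s_i$ is a unit, and that the first index $d$ for which this happens is at least $2$. The rule $\phi(f) = f(s(X))$ defines an endomorphism of $\calR$ and of $\Frac \calR$. When $s'(0) \neq 0$, Lubin's logarithm $\log_s = X + \cdots \in \calR^+$ is an eigenvector of $\phi$ with eigenvalue $s'(0)$, see \cite{Lub}. Our purpose is to give a short proof of the following result of Berger (theorem 6.8 of \cite{Ber}, and theorem \ref{main} below).

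\begin{theoA}
For $\mu \in K$, the space $(\Frac \calR)^{\phi=\mu}$ is equal to
\begin{enumerate}
\item $K$ if $\mu=1$;
\item $K \cdot \log_s^k$ if $s'(0) \neq 0$ and $\mu = s'(0)^k$ with $k \in \ZZ$;
\item $\{0\}$ in all other cases.
\end{enumerate}
\end{theoA}

For Frobenius lifts, the question was treated by Kedlaya in \S 5 of \cite{Ked}, which repairs two earlier arguments. The case $s(X)=(1+X)^p-1$ also follows from computations of Colmez (see remark 6.7 of \cite{Ber}). The difficulty is to show that an eigenvector, which is given only near the boundary of the disk, is meromorphic at the origin. Berger factors it by means of Lazard's theory of divisors. An induction on slopes, involving infinite products, then reduces the problem to eigenvectors in $\calR$. For those, he constructs and estimates a trace operator $\psi$, continues the function to the punctured disk, and bounds its growth at $0$. We know of no other proof in this generality. Wei \cite{Wei} has recently shown that (1) can fail if $s$ is allowed to involve negative powers of $X$, and has proved it for rational $s$ by a reduction to theorem A.

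Our proof involves no trace, no divisors and no estimate near the origin. It takes place on two fixed circles, of radii $r$ and $t=r^{1/d}$. Given an eigenvector $f$, we look for a polynomial $P \neq 0$ such that the expansion of $Pf$ on the first circle has no negative powers of $X$. Suppose that $P$ does this up to some error. If $Q$ is a polynomial that cancels the poles of $f$ between the circles, then $PQ$ does the same on the second circle, for $f$ and hence for $\phi(f) = \mu f$. Undoing $\phi$ brings us back to the first circle and divides the degree by $d$. For a suitable $Q$, this round trip halves the error while the degree stays bounded, so that an exact solution exists. Theorem A is then read off from the expansion of $f$ at $0$.

Some of the ingredients are borrowed. Keeping a degree bounded by alternately multiplying by a fixed polynomial and extracting every $d$-th coefficient is the device behind Christol's theorem \cite{CKMR}, and is used for Mahler equations in \cite{Bec}. Obtaining an exact denominator from estimates is in the spirit of the rationality criteria of Kronecker, Borel and Dwork \cite{Dwo}. Measuring the negative part of a series, and absorbing a constant with a power of $X$, both occur in the proof of proposition 6.1 of \cite{Ber}. The sources of lemma \ref{decomp} and corollary \ref{nonconst} are indicated in the text.

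We set up the norms in \S \ref{secrings}, and explain how to undo $\phi$ in \S \ref{secsub}. The proof of theorem A is in \S \ref{secmain}. In \S \ref{secmod}, which is not needed for that proof, we observe that the same argument handles systems of equations.

\section{Rings of Laurent series}
\label{secrings}

For an interval $I \subset [0;1[$, let $\calR^I$ be the ring of series $a = \sum_{i \in \ZZ} a_i X^i$ over $K$ such that $|a_i| r^i \to 0$ as $i \to \pm\infty$ for every $r>0$ in $I$. If $0 \in I$, we require $a_i=0$ for $i<0$. Thus $\calR^+ = \calR^{[0;1[}$ and $\calR = \cup_{r<1} \calR^{[r;1[}$. For $0<r<1$, we abbreviate
\[ \calR_r = \calR^{[r;r]}, \qquad \calR_r^+ = \calR^{[0;r]}. \]
The ring $\calR_r$ is complete for the multiplicative norm $|a|_r = \max_i |a_i| r^i$. In particular, it is a domain. If $a \neq 0$, let $\wideg_r(a)$ be the largest index at which the maximum is attained.

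We use the Weierstrass preparation theorem in the following form (see \cite{Laz}).

\begin{lemm}
\label{weier}
Let $I \subset [0;1[$ be a compact interval. Every nonzero $a \in \calR^I$ is the product of a polynomial and a unit of $\calR^I$. If $I=[0;r]$ with $r>0$, the polynomial can be chosen of degree $\wideg_r(a)$.
\end{lemm}

For $a \in \calR_r$, put
\[ |a|_r^- = \max_{i<0} |a_i| r^i. \]
This seminorm is the distance from $a$ to $\calR_r^+$, and it vanishes exactly on $\calR_r^+$. Since $\calR_r^+$ is a ring, and since negative powers of the radius decrease as the radius grows, we have
\begin{align}
|ba|_r^- & \leq |b|_r \cdot |a|_r^- && \text{if $a \in \calR_r$ and $b \in \calR_r^+$,} \label{mult} \\
|a|_t^- & \leq |a|_r^- && \text{if $r \leq t$ and $a \in \calR^{[r;t]}$.} \label{mono}
\end{align}

\section{Division of degrees}
\label{secsub}

Write $s = s_d X^d (1+w)$. Since $|s_i|<1$ for $i<d$ and $|s_i| \leq 1$ for $i>d$, there is $0<r_s<1$ such that $|w|_t<1$ whenever $r_s \leq t<1$. From now on, $r$ denotes an element of $[r_s;1[$ and
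\[ t = r^{1/d} > r. \]
The series $s$ is a unit of $\calR_t$ of norm $r$. Hence $\phi(a) = \sum_i a_i s^i$ defines a ring homomorphism $\phi : \calR_r \to \calR_t$, which on $\calR_r^+$ is the formal composition of power series. As $r$ varies, these maps give $\phi : \calR^{[r;1[} \to \calR^{[t;1[}$ and the endomorphism $\phi$ of $\calR$.

The next lemma is obvious when $s=X^d$, and we reduce to that case by a perturbation, as in lemma 2.2 of \cite{Wei} (see also the proof of proposition 5.6 of \cite{Ber}). It shows in particular that $\phi$ is injective.

\begin{lemm}
\label{decomp}
Every $a \in \calR_t$ has a unique expression $a = \sum_{j=0}^{d-1} X^j \phi(b_j)$ with $b_j \in \calR_r$, and
\begin{enumerate}
\item $|a|_t^- = \max_j t^j |b_j|_r^-$;
\item if $a \neq 0$ and $\wideg_t(a) = di+j$ with $0 \leq j<d$, then $|a|_t = t^j |b_j|_r$ and $\wideg_r(b_j)=i$.
\end{enumerate}
\end{lemm}

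\begin{proof}
Let $T$ be the continuous $K$-linear endomorphism of $\calR_t$ given by
\[ T(X^{di+j}) = X^{di+j} (1+w)^i = X^j (s/s_d)^i \qquad (i \in \ZZ,\ 0 \leq j<d). \]
As $|(1+w)^i-1|_t \leq |w|_t$ for all $i \in \ZZ$, the operator $1-T$ has norm at most $|w|_t<1$. Therefore $T$ preserves $|\cdot|_t$ and $\wideg_t$, and has the inverse $\sum_{m \geq 0} (1-T)^m$. Because $s$ is a power series, the closed subspace $\calR_t^+$ is stable under $T$, hence under $T^{-1}$. So $T$ also preserves the distance $|\cdot|_t^-$ to that subspace.

Sorting exponents modulo $d$, we can write $T^{-1}(a)$ uniquely as $\sum_j X^j b_j(s_d X^d)$ with $b_j \in \calR_r$, and this equality is equivalent to $a = \sum_j X^j \phi(b_j)$. A term of $b_j$ of degree $i$ and norm $\nu$ at radius $r$ corresponds to a term of $T^{-1}(a)$ of degree $di+j$ and norm $t^j \nu$ at radius $t$, and $di+j<0$ if and only if $i<0$. This gives both assertions with $T^{-1}(a)$ in place of $a$, and hence for $a$.
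\end{proof}

\begin{prop}
\label{divide}
For every nonzero $R \in K[X]$, there is a nonzero $P_1 \in K[X]$ of degree at most $\deg(R)/d$ such that
\[ \frac{|P_1 f|_r^-}{|P_1|_r} \leq \frac{|R \, \phi(f)|_t^-}{|R|_t} \qquad \text{for all $f \in \calR_r$.} \]
\end{prop}

\begin{proof}
Write $R = \sum_j X^j \phi(b_j)$ as in lemma \ref{decomp}. By item (1) of that lemma, the $b_j$ lie in $\calR_r^+$. By item (2), there is an index $\ell$ with $|R|_t = t^\ell |b_\ell|_r$ and $\wideg_r(b_\ell) \leq \deg(R)/d$. Lemma \ref{weier} provides a unit $u$ of $\calR_r^+$ such that $P_1 = u b_\ell$ is a polynomial of degree $\wideg_r(b_\ell)$. Using inequality \eqref{mult}, and then item (1) for $R \, \phi(f) = \sum_j X^j \phi(b_j f)$, we find
\[ \frac{|P_1 f|_r^-}{|P_1|_r} \leq \frac{|b_\ell f|_r^-}{|b_\ell|_r} = \frac{t^\ell |b_\ell f|_r^-}{|R|_t} \leq \frac{|R \, \phi(f)|_t^-}{|R|_t}. \qedhere \]
\end{proof}

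\section{The eigenspaces of $\phi$}
\label{secmain}

We first show that an eigenvector is meromorphic on a disk centered at $0$.

\begin{prop}
\label{merom}
Let $g,h \in \calR$, with $h \neq 0$, be such that $\phi(g/h) = \mu \cdot g/h$ for some $\mu \in K$. There exist $r$ with $g,h \in \calR^{[r;1[}$, a power series $A \in \calR_t^+$ and a nonzero polynomial $B$ such that $Bg = Ah$ in $\calR^{[r;t]}$.
\end{prop}

\begin{proof}
Choose $r \geq r_s$ such that $g,h \in \calR^{[r;1[}$ and such that the nonzero numbers $|h_i| r^i$ are pairwise distinct; the second condition excludes only countably many $r$. Then $h$ has a single dominant term at radius $r$, so it is a unit of $\calR_r$. Let $f = g h^{-1} \in \calR_r$.

By lemma \ref{weier} applied to $h \in \calR^{[r;t]}$, there are a nonzero polynomial $Q$ and a series $F \in \calR^{[r;t]}$ with $Qg = Fh$. Since $r<t$, after multiplying $Q$ and $F$ by a large power of $X$ we have
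\[ |\mu| \cdot |Q|_r \leq \tfrac{1}{2} |Q|_t. \]
In the field $\Frac \calR_t$, we have $\phi(f) = \phi(g)/\phi(h) = \mu g/h = \mu F/Q$. The same series $F$ therefore satisfies
\[ Q f = F \quad \text{in $\calR_r$,} \qquad Q \, \phi(f) = \mu F \quad \text{in $\calR_t$.} \]

Let $V$ be the space of polynomials of degree at most $n=\deg Q$, and let $P \in V$ be nonzero. Proposition \ref{divide} with $R=PQ$ gives a nonzero polynomial $P_1$ of degree at most $2n/d \leq n$, so that $P_1 \in V$. We have
\begin{equation}
\label{halve}
\frac{|P_1 f|_r^-}{|P_1|_r}
\leq \frac{|\mu| \cdot |PF|_t^-}{|Q|_t |P|_t}
\leq \frac{|\mu| \cdot |PF|_r^-}{|Q|_t |P|_r}
\leq \frac{|\mu| \cdot |Q|_r}{|Q|_t} \cdot \frac{|Pf|_r^-}{|P|_r}
\leq \frac{1}{2} \cdot \frac{|Pf|_r^-}{|P|_r}.
\end{equation}
Here the second step uses \eqref{mono} and $|P|_r \leq |P|_t$, and the third uses $F=Qf$ and \eqref{mult}.

Iterating \eqref{halve}, we see that $|Pf|_r^-/|P|_r$ takes arbitrarily small values on $V \setminus \{0\}$. All norms on a finite dimensional vector space over a complete field are equivalent, so the seminorm $P \mapsto |Pf|_r^-$ is not a norm on $V$. In other words, $Pf \in \calR_r^+$ for some nonzero $P \in V$. The series $PF = Q \cdot Pf$ then has no negative powers of $X$. As it belongs to $\calR^{[r;t]}$, it lies in $\calR_t^+$. We take $A=PF$ and $B=PQ$.
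\end{proof}

It remains to compare lowest terms at the origin, as in the proof of theorem 6.3 of \cite{Ber}.

\begin{coro}
\label{nonconst}
If $(\Frac \calR)^{\phi=\mu}$ is not contained in $K$, then $s'(0) \neq 0$ and $\mu = s'(0)^k$ for some integer $k \neq 0$.
\end{coro}

\begin{proof}
Let $g/h \notin K$ be in this space, and let $A$ and $B$ be as in proposition \ref{merom}. The relation $Bg=Ah$ holds in $\calR_t$, and also in $\calR_r$, where we can apply $\phi$ to it. In $\Frac \calR_t$, we thus have
\[ \phi(A)/\phi(B) = \phi(g)/\phi(h) = \mu g/h = \mu A/B. \]
Hence $B \phi(A) = \mu A \phi(B)$, and this is an identity between power series. It says that the formal Laurent series $y = A/B \in K \dpar{X}$ satisfies $y(s(X)) = \mu y(X)$.

Since $g/h \notin K$, we have $y \notin K$. Let $c X^k$, with $c \neq 0$ and $k \neq 0$, be the lowest nonconstant term of $y$, and let $s_m X^m$ be the lowest nonzero term of $s$. The lowest nonconstant term of $y(s(X))$ is $c s_m^k X^{mk}$. It must be equal to $\mu c X^k$, so that $m=1$ and $\mu = s_1^k$.
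\end{proof}

For completeness, we recall why $\log_s$ exists when $s_1 = s'(0) \neq 0$ (see \cite{Lub}). For every $r$, we have $|s^{\circ i}|_r \leq \max(|s_1|,r)^i \cdot r$ by induction on $i$. The ratio $s^{\circ (i+1)}/(s_1 s^{\circ i})$ therefore tends to $1$ in $\calR_r^+$, and $s^{\circ i}/s_1^i$ converges there. The limit $\log_s = X + \cdots$ belongs to $\calR^+$ and satisfies $\phi(\log_s) = s_1 \log_s$.

\begin{theo}
\label{main}
The space $(\Frac \calR)^{\phi=\mu}$ is $K$ if $\mu=1$, is $K \cdot \log_s^k$ if $s'(0) \neq 0$ and $\mu = s'(0)^k$ with $k \in \ZZ$, and is $\{0\}$ for every other $\mu \in K$.
\end{theo}

\begin{proof}
Since $|s'(0)|<1$, the conclusion of corollary \ref{nonconst} cannot hold for $\mu=1$. This proves the first case. The second follows from the first after dividing by $\log_s^k$. For any other $\mu$, the corollary shows that the space consists of constants, and these are zero because $\mu \neq 1$.
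\end{proof}

\begin{rema}
The absence of negative powers of $X$ in $s$ is what makes $T$ preserve $\calR_t^+$ in lemma \ref{decomp}. This is the point at which the argument ceases to apply to the counterexamples of \cite{Wei}.
\end{rema}

\section{Extension to $\phi$-modules}
\label{secmod}

Assume now that $K$ is discretely valued. By Lazard's theorem on functions with prescribed zeroes \cite{Laz}, every nonzero element of $\calR$ is then the product of an element of $\calR^+$ and a unit of $\calR$. The case $m=1$ of the following statement contains proposition 6.4 of \cite{Ber}.

\begin{prop}
\label{system}
Let $G$ be an $m \times m$ matrix over $\Frac \calR^+$. If $v \in (\Frac \calR)^m$ satisfies $\phi(v) = Gv$, then $v \in (\Frac \calR^+)^m$.
\end{prop}

\begin{proof}
Extend the norms and seminorms to vectors and matrices by taking the maximum over the entries. Proposition \ref{divide} holds for vectors $f$, since $P_1$ depends only on $R$. Write $v=g/h$ with $g \in \calR^m$ and $h \in \calR^+$. Choose $r$, $f = gh^{-1} \in \calR_r^m$, and $Q$ and $F$ with $Qg=Fh$, as in the proof of proposition \ref{merom}. By lemma \ref{weier}, there is a nonzero polynomial $S$ such that $H=SG$ has entries in $\calR_t^+$. We have $Qf=F$ in $\calR_r^m$ and $SQ \, \phi(f) = HF$ in $\calR_t^m$. Multiplying $Q$ and $F$ by a power of $X$, we arrange that $|H|_t |Q|_r \leq \frac{1}{2} |SQ|_t$.

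Let $P \neq 0$ have degree at most $n = \deg(SQ)$. Proposition \ref{divide} with $R=PSQ$, together with \eqref{mult} and \eqref{mono}, gives $P_1 \neq 0$ of degree at most $n$ such that
\[ \frac{|P_1 f|_r^-}{|P_1|_r} \leq \frac{|H|_t \cdot |PF|_t^-}{|SQ|_t |P|_t} \leq \frac{|H|_t |Q|_r}{|SQ|_t} \cdot \frac{|Pf|_r^-}{|P|_r} \leq \frac{1}{2} \cdot \frac{|Pf|_r^-}{|P|_r}. \]
As before, $Pf \in (\calR_r^+)^m$ for some nonzero polynomial $P$. The entries of $Pg = h \cdot Pf$ are then elements of $\calR$ without negative powers of $X$. They lie in $\calR^+$, and $v = Pg/(Ph)$.
\end{proof}

\begin{coro}
Let $\mfont$ be a finite dimensional vector space over $\Frac \calR^+$, with a semilinear map $\phi$ whose matrix is invertible. Then $(\Frac \calR \otimes_{\Frac \calR^+} \mfont)^{\phi=1} = \mfont^{\phi=1}$.
\end{coro}

\begin{proof}
Apply proposition \ref{system} to the coordinates of a fixed vector, with $G$ the inverse of the matrix of $\phi$.
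\end{proof}

\end{document}
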